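\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\pr}{\partial}
\newcommand{\pit}{\frac{\pi}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sn}{\mathbb{S}^n}

\title[Conformal maximisation in spherical caps]{Capillary minimal surfaces in spherical caps: A short proof of conformal maximisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

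\begin{abstract}
We give a short proof of Zhu's theorem that a capillary minimal hypersurface in a ball $B_R\subset\Sn$ has the largest modified energy among its images under $\Conf(B_R)$, provided that $n=3$ or $R=\pit$. The two cases follow together from the divergence theorem, applied to one explicit vector field. The argument gives an exact formula for the loss of energy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns minimal hypersurfaces $\Sigma$ that meet the boundary of a geodesic ball $B_R\subset\Sn$ at a constant angle $\gamma$, as studied by Naff and Zhu \cite{NZ25} and by Zhu \cite{Zhu25}. Together with the wet surface $S^-$ that it cuts out of $\pr B_R$, such a \textit{capillary} hypersurface is critical for the wetting energy $|\Sigma|+\cos\gamma\,|S^-|$. To describe the effect of conformal maps on $\Sigma$, Zhu introduced the modified energy
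\begin{equation}
\label{eq:energy}
\E^{R,\gamma}(\Sigma,S^-)=|\Sigma|+\cos\gamma\csc^2R\,|S^-|+\sin\gamma\cot R\,|\pr\Sigma|,
\end{equation}
which reduces to the wetting energy in the hemisphere. Our purpose is to give a short proof of the main theorem of \cite{Zhu25}:

\begin{theorem}[{\cite[Theorem 1.2]{Zhu25}}]
\label{thm:main}
Let $R\in(0,\pi)$ and $\gamma\in(0,\pit]$, and suppose that $n=3$ or $R=\pit$. Let $\Sigma$ be a capillary minimal hypersurface in $B_R\subset\Sn$, with contact angle $\gamma$ and wet surface $S^-$. If $\Sigma_*$ and $S^-_*$ are the images of $\Sigma$ and $S^-$ under a conformal diffeomorphism $\Psi\in\Conf(B_R)$, then
\[
\E^{R,\gamma}(\Sigma_*,S^-_*)\le\E^{R,\gamma}(\Sigma,S^-).
\]
\end{theorem}

We will in fact compute the difference of the two sides. Unless it is an isometry, $\Psi$ is an inversion of $\mathbb{R}^{n+1}$ followed by an orthogonal map. We call the centre $p$ of this inversion the \textit{pole} of $\Psi$, and write $p^\perp$ for its projection to the normal bundle of $\Sigma$ in $\Sn$.

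\begin{theorem}
\label{thm:deficit}
In the setting of Theorem \ref{thm:main}, suppose that $\Psi$ is not an isometry, and let $p$ be its pole. Then
\begin{equation}
\label{eq:deficit}
\E^{R,\gamma}(\Sigma,S^-)-\E^{R,\gamma}(\Sigma_*,S^-_*)=\int_\Sigma w\,|p^\perp|^2,
\end{equation}
where $w>0$ is the function defined in \eqref{eq:weight}. When $\dim\Sigma=2$, it is $w=4|x-p|^{-4}$.
\end{theorem}

Theorem \ref{thm:main} is an immediate consequence. The same proof applies to free boundary minimal submanifolds $\Sigma^k$ of any codimension, if $k=2$ or $R=\pit$, so it also gives \cite[Theorem 1.5]{Zhu25}. We do not discuss the characterisation by Morse index, which is the other topic of \cite{Zhu25}.

\subsection{Earlier approaches}

Li and Yau \cite{LY82} used the Willmore energy to show that conformal maps cannot increase the area of a closed minimal surface in the sphere, and Montiel and Ros \cite{MR86} gave a vector field proof. El Soufi and Ilias \cite{ESI86} treated closed minimal submanifolds of every dimension by differentiating volume along a conformal flow. For free boundary minimal surfaces in the Euclidean ball, Fraser and Schoen obtained the corresponding statement for boundary length, by the Willmore energy in \cite{FS11} and by a vector field in \cite{FS13}.

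Zhu adapts two of these methods. For $n=3$, he combines the Gauss equation, the Gauss-Bonnet theorem on $\Sigma$ and on $S^-$, a relation between the geodesic curvatures of their common boundary, and the conformal invariance of the traceless second fundamental form \cite[Section 4]{Zhu25}. To reach the full theorem, he proves monotonicity formulae along conformal flows \cite[Section 5]{Zhu25}. These require the radius and normal of the moving cap and the mean curvature of the moving surface, and the two cases of the theorem are handled separately.

\subsection{The vector field}

In the proof below there is no flow, and the only curvature that enters is the mean curvature of the original surfaces. The proof rests on two observations. First, the pole of any $\Psi\in\Conf(B_R)$ lies in the hyperplane containing $\pr B_R$ (Lemma \ref{lem:pole}). For a vector field that is radial about $p$, this allows one computation to serve for both $\Sigma$ and $S^-$. Second, there is an explicit radial profile (Lemma \ref{lem:profile}) for which the divergence and the flux of the field are given by the Jacobians of $\Psi$, up to a term of one sign. The coefficients in \eqref{eq:energy} come out of the computation.

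For surfaces, our field is a multiple of $(x-p)/|x-p|^2$. This field, and the idea of centring it at the pole, are taken from Fraser-Schoen \cite[Theorem 3.3]{FS13}, which is the argument closest to ours. Wang, Xia and Zhang \cite{WXZ24} have tested truncations of it on Euclidean capillary surfaces together with their wet regions. In other dimensions, our profile amounts to an integrated form of the monotonicity in \cite{ESI86} (see Section \ref{sec:mono}). A test field defined by an auxiliary integral also appears in Brendle's area bound \cite{Br12}.

\subsection{Overview of the paper}

Section \ref{sec:prelim} fixes our conventions, and Section \ref{sec:pole} locates the pole. Theorems \ref{thm:main} and \ref{thm:deficit} are proved in Section \ref{sec:proof}. Section \ref{sec:mono}, which is not needed for those theorems, shows that the same computation recovers Zhu's conformal monotonicity.

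\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Let $n\ge2$, and let $\Sn=\pr\mathbb{B}^{n+1}$ be the unit sphere in $\mathbb{R}^{n+1}$, with coordinates $x_0,\dots,x_n$. We set
\[
B_R=\Sn\cap\{x_0>\cos R\},\qquad \Pi=\{x_0=\cos R\},\qquad S=\pr B_R=\Sn\cap\Pi.
\]
The barrier $S$ is the sphere in $\Pi$ with centre $(\cos R)e_0$ and radius $\sin R$. The outer unit normal of $B_R$ in $\Sn$ is
\begin{equation}
\label{eq:normal}
\bar\eta=(\cot R)\,x-(\csc R)\,e_0.
\end{equation}

We write $D$ for the Euclidean derivative, and $\nabla$, $\div$, $\Delta$ for the intrinsic operators of an immersed submanifold $N^k$. Volumes are counted with multiplicity. Suppose that $N$ is minimal in a round sphere of dimension at least $k$, with centre $o$ and radius $r$. Then its Euclidean mean curvature vector is $-k(x-o)/r^2$, so every smooth function $h$ on $\mathbb{R}^{n+1}$ satisfies
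\begin{equation}
\label{eq:laplace}
\Delta h=\tr_{TN}D^2h-\frac{k}{r^2}\langle Dh,x-o\rangle.
\end{equation}

\subsection{Capillary hypersurfaces}

The following notion includes that of \cite[Definition 2.3]{Zhu25}. We do not need $\Sigma$ to be embedded, 2-sided or contained in $B_R$.

\begin{definition}
Let $k=n-1$. A \textit{capillary minimal hypersurface} with contact angle $\gamma$ is a compact immersed minimal hypersurface $\Sigma^k\looparrowright\Sn$, together with a compact immersed $k$-manifold $S^-\looparrowright S$ (the \textit{wet surface}), such that $\pr\Sigma=\pr S^-$ and
\begin{equation}
\label{eq:angle}
\eta+\cos\gamma\,\bar\nu=\sin\gamma\,\bar\eta\qquad\text{along }\pr\Sigma.
\end{equation}
Here $\eta$ and $\bar\nu$ are the outer unit conormals of $\Sigma$ and $S^-$ respectively.
\end{definition}

We also allow $\Sigma$ to be a compact \textit{free boundary} minimal submanifold of any dimension $k$, meaning that $\pr\Sigma\subset S$ and $\eta=\bar\eta$. In that case $\gamma=\pit$, and all terms involving $S^-$ are omitted.

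\section{Conformal maps of a spherical cap}
\label{sec:pole}

We use the classical description of the conformal group (see \cite[Chapter 3]{Be83} for M\"obius transformations). A conformal diffeomorphism $\Psi$ of $B_R$ or of $\Sn$ is the restriction of a M\"obius transformation of $\mathbb{R}^{n+1}\cup\{\infty\}$ that preserves $\mathbb{B}^{n+1}$. If $\Psi$ is not an isometry, then $\Psi=\Theta\circ\sigma$, where $\Theta\in\mathrm{O}(n+1)$ and $\sigma$ is the inversion in a sphere orthogonal to $\Sn$. That is,
\[
\sigma(x)=p+\frac{x-p}{f(x)},\qquad f(x)=\frac{|x-p|^2}{|p|^2-1},
\]
where the pole $p=\Psi^{-1}(\infty)$ satisfies $|p|>1$. In particular, $\Psi$ multiplies $j$-dimensional volume elements by $f^{-j}$.

Set $\eps=2/(|p|^2-1)$. Then
\begin{equation}
\label{eq:Df}
Df=\eps(x-p),\qquad D^2f=\eps\,\mathrm{Id},\qquad |Df|^2=2\eps f,
\end{equation}
and expanding $|x-p|^2$ shows that
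\begin{equation}
\label{eq:radial}
\langle Df,x\rangle=\eps(1-\langle x,p\rangle)=f-1\qquad\text{on }\Sn.
\end{equation}

\begin{lemma}
\label{lem:pole}
If $\Psi\in\Conf(B_R)$ is not an isometry, then its pole lies in $\Pi$. Consequently, $\langle Df,e_0\rangle=0$ on $S$.
\end{lemma}

\begin{proof}
Consider the $n$-spheres other than $\Sn$ that contain $S$, counting $\Pi\cup\{\infty\}$ among them. Each meets $\mathbb{B}^{n+1}$ in a disc spanning $S$, and is determined by the angle in $(0,\pi)$ that this disc makes with $B_R$. Since $\Psi$ takes spheres to spheres and preserves $\mathbb{B}^{n+1}$, $B_R$ and angles, it maps each of these spheres to itself. Hence $p=\Psi^{-1}(\infty)$ lies in $\Pi$.
\end{proof}

\section{Conformal maximisation via the divergence theorem}
\label{sec:proof}

In this section we prove Theorem \ref{thm:deficit}, and with it Theorem \ref{thm:main}. The test field will be $\varphi(f)\,Df$, with the following profile.

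\begin{lemma}
\label{lem:profile}
Let $k\ge1$ and $c>1$, and for $y>0$ define
\[
\varphi_c(y)=\int_0^\infty\frac{(1+2cs+s^2)^{\frac k2-1}}{(s+y)^k}\,ds.
\]
Then $\varphi_c'<0$, and
\begin{equation}
\label{eq:ode}
k(c-y)\,\varphi_c(y)+(2cy-y^2-1)\,\varphi_c'(y)=y^{-k}-1.
\end{equation}
If $k=2$, then $\varphi_c(y)=1/y$ for every $c$.
\end{lemma}

\begin{proof}
The integrand and its $y$-derivatives are $O(s^{-2})$ as $s\to\infty$, so we may differentiate under the integral. The sign of $\varphi_c'$ and the last assertion are then clear. With $q=1+2cs+s^2$ we have
\[
(c-y)(s+y)-(2cy-y^2-1)=q-(c+s)(s+y),
\]
so the left side of \eqref{eq:ode} equals
\[
k\int_0^\infty q^{\frac k2-1}\,\frac{q-(c+s)(s+y)}{(s+y)^{k+1}}\,ds
=-\left[\frac{q^{k/2}}{(s+y)^k}\right]_{s=0}^{s=\infty}=y^{-k}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
Our hypothesis is that $k=2$ or $R=\pit$. With $\eps$ and $f$ as in Section \ref{sec:pole}, set
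\begin{equation}
\label{eq:weight}
\varphi=\varphi_{1+\eps},\qquad w=-\eps^2\varphi'(f)>0.
\end{equation}
If $k=2$, then $w=\eps^2f^{-2}=4|x-p|^{-4}$.

Let $N$ be either $\Sigma$ or $S^-$. Then $N$ is minimal in a sphere with centre $o$ and radius $r$, where $(o,r)=(0,1)$ for $\Sigma$ and $(o,r)=((\cos R)e_0,\sin R)$ for $S^-$. In both cases $\langle Df,x-o\rangle=f-1$, by \eqref{eq:radial} and Lemma \ref{lem:pole}. So along $N$ we have the orthogonal decomposition
\[
Df=\nabla f+\frac{f-1}{r^2}\,(x-o)+Z,
\]
where $Z=-\eps p^\perp$ on $\Sigma$, and $Z=\langle Df,e_0\rangle e_0=0$ on $S^-$. Writing $c=1+\eps r^2$, we find from \eqref{eq:laplace} and \eqref{eq:Df} that
\[
r^2\Delta f=k(c-f),\qquad r^2|\nabla f|^2=2cf-f^2-1-r^2|Z|^2.
\]
Moreover $\varphi=\varphi_c$: if $R=\pit$ then $r=1$, and if $k=2$ then $\varphi_c$ does not depend on $c$. Lemma \ref{lem:profile} therefore gives
\begin{equation}
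\label{eq:div}
\div(\varphi(f)\nabla f)=\varphi(f)\Delta f+\varphi'(f)|\nabla f|^2=\frac{f^{-k}-1}{r^2}-\varphi'(f)|Z|^2\qquad\text{on }N.
\end{equation}

Along $\pr\Sigma$ we have $\langle Df,\bar\eta\rangle=(f-1)\cot R$, by \eqref{eq:normal}, \eqref{eq:radial} and Lemma \ref{lem:pole}. The contact angle condition \eqref{eq:angle} then yields
\begin{equation}
\label{eq:flux}
\varphi(f)\langle Df,\eta+\cos\gamma\,\bar\nu\rangle=\sin\gamma\cot R\,(f-1)\varphi(f)=\sin\gamma\cot R\,(1-f^{1-k}).
\end{equation}
The last equality holds because either $\cot R=0$, or $k=2$ and $\varphi(f)=1/f$.

Now add the divergence theorem for $\varphi(f)\nabla f$ on $\Sigma$ to $\cos\gamma$ times that on $S^-$. By \eqref{eq:div} and \eqref{eq:flux}, the result is
\[
\int_\Sigma w\,|p^\perp|^2=\int_\Sigma(1-f^{-k})+\cos\gamma\csc^2R\int_{S^-}(1-f^{-k})+\sin\gamma\cot R\int_{\pr\Sigma}(1-f^{1-k}).
\]
The three integrals on the right are $|\Sigma|-|\Sigma_*|$, $|S^-|-|S^-_*|$ and $|\pr\Sigma|-|\pr\Sigma_*|$, so this is \eqref{eq:deficit}.
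\end{proof}

\begin{remark}
If $k=2$ and $\Psi$ is not an isometry, then equality in Theorem \ref{thm:main} forces $\Sigma$ to be totally geodesic. Indeed, \eqref{eq:deficit} gives $p^\perp\equiv0$, and differentiating shows that the second fundamental form of $\Sigma$ in $\Sn$ satisfies $\mathbf{A}(p^\top,\cdot)=0$. The tangential part $p^\top$ vanishes only at the finitely many points where $x=\pm p/|p|$. As $\mathbf{A}$ is traceless and $k=2$, it follows that $\mathbf{A}\equiv0$.
\end{remark}

\begin{remark}
As in \cite{FS13}, only the first variation has been used, so one may allow singularities. For instance, let $R=\pit$ and $X=\varphi(f)\nabla^{\Sn}f$. Then $X$ is tangent to $S$. Applying \eqref{eq:div} to great $k$-spheres shows that $\div_PX\ge f^{-k}-1$ for every $k$-plane $P$ tangent to $\Sn$. Hence $\Conf(B_{\pi/2})$ does not increase the mass of any $k$-varifold in $\Sn$ that is stationary for vector fields tangent to $S$. The smooth capillary case corresponds to $\Sigma$ with weight $1$ together with $S^-$ with weight $\cos\gamma$.
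\end{remark}

\section{Conformal monotonicity}
\label{sec:mono}

In this section we recover the monotonicity of the energy along conformal flows (compare \cite[Theorems 1.6, 5.5 and 5.6]{Zhu25}). When $k=2$ the flow is allowed to move the cap, so we first let the pole leave $\Pi$.

\begin{proposition}
\label{prop:any-pole}
Let $k=2$, let $\Psi\in\Conf(\Sn)$ have pole $p$, and let $R_*$ be the radius of the ball $\Psi(B_R)$. Then \eqref{eq:deficit} holds with $\E^{R_*,\gamma}(\Sigma_*,S^-_*)$ in place of $\E^{R,\gamma}(\Sigma_*,S^-_*)$.
\end{proposition}

\begin{proof}
On $S$, the function $\langle Df,e_0\rangle$ is now the constant $\delta=\eps(\cos R-p_0)$. For $x\in\Sn$, \eqref{eq:radial} gives
\[
f(x)\left(\langle\sigma(x),e_0\rangle-\cos R\right)=\langle x,e_0+\delta p\rangle-(\cos R+\delta).
\]
As $\sigma$ is an involution, $\sigma(B_R)$ is the set on which this expression is positive. Since $|e_0+\delta p|^2=(\cos R+\delta)^2+\sin^2R$, its radius satisfies $\cot R_*=\cot R+\delta\csc R$. Thus on $S$,
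\[
f^{-1}\langle Df,\bar\eta\rangle=\cot R-f^{-1}\cot R_*.
\]
On $S^-$ we have $Z=\delta e_0$ and $\langle Df,x-o\rangle=f-m$, where $m=1+\delta\cos R$. Hence
\[
\Delta f=2\eps-2(f-m)\csc^2R,\qquad |\nabla f|^2=2\eps f-(f-m)^2\csc^2R-\delta^2,
\]
and so
\[
\div(f^{-1}\nabla f)=f^{-2}(\delta^2+m^2\csc^2R)-\csc^2R=f^{-2}\csc^2R_*-\csc^2R.
\]
On $\Sigma$, the identity \eqref{eq:div} did not use the position of $p$. Adding the two divergence theorems as before completes the proof.
\end{proof}

\begin{theorem}
\label{thm:mono}
Let $a\in\Sn$, and suppose either that $k=2$, or that $R=\pit$ and $a\perp e_0$. Let $\Psi_t$ be the flow of the conformal vector field $a-\langle a,x\rangle x$. Write $\Sigma_t$, $S^-_t$ for the images of $\Sigma$, $S^-$ under $\Psi_t$, and $R_t$ for the radius of $\Psi_t(B_R)$. Then for $t>0$,
\[
\E^{R_t,\gamma}(\Sigma_t,S^-_t)=\E^{R,\gamma}(\Sigma,S^-)-k\int_{\coth t}^\infty\left(\int_\Sigma\frac{(\tau^2-1)^{\frac k2-1}\,|a^\perp|^2}{(\tau+\langle a,x\rangle)^{k+1}}\right)d\tau.
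\]
In particular, the left side is non-increasing for $t\ge0$.
\end{theorem}

\begin{proof}
Write $u=\langle a,x\rangle$. The flow is given by
\[
\Psi_t(x)=\frac{x-ua+(\sinh t+u\cosh t)\,a}{\cosh t+u\sinh t},
\]
as one checks by differentiating in $t$. It preserves $B_{\pi/2}$ if $a\perp e_0$, so Proposition \ref{prop:any-pole} or Theorem \ref{thm:deficit} applies. It scales lengths by $1/f$ with $f=\cosh t+u\sinh t$, so \eqref{eq:radial} gives $1+\eps=\cosh t$ and $\eps p=-(\sinh t)\,a$.

In the integral defining $\varphi'$, substitute $s+\cosh t=\tau\sinh t$. Then $q=(\tau^2-1)\sinh^2t$ and $s+f=(\tau+u)\sinh t$, so
\[
w\,|p^\perp|^2=-\sinh^2t\;\varphi'(f)\,|a^\perp|^2=k\,|a^\perp|^2\int_{\coth t}^\infty\frac{(\tau^2-1)^{\frac k2-1}}{(\tau+u)^{k+1}}\,d\tau.
\]
This proves the formula. The monotonicity follows because $\coth t$ is decreasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be83}
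A.~F. Beardon, \textit{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Br12}
S. Brendle, \textit{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. \textbf{22} (2012), 621--626.

\bibitem{ESI86}
A. El Soufi and S. Ilias, \textit{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. \textbf{275} (1986), 257--267.

\bibitem{FS11}
A. Fraser and R. Schoen, \textit{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{FS13}
A. Fraser and R. Schoen, \textit{Minimal surfaces and eigenvalue problems}, Contemp. Math. \textbf{599} (2013), 105--121; arXiv:1304.0851.

\bibitem{LY82}
P. Li and S.-T. Yau, \textit{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

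\bibitem{MR86}
S. Montiel and A. Ros, \textit{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986), 153--166.

\bibitem{NZ25}
K. Naff and J.~J. Zhu, \textit{Free boundary and capillary minimal surfaces in spherical caps I: Low genus}, arXiv:2512.12877.

\bibitem{WXZ24}
G. Wang, C. Xia and X. Zhang, \textit{Monotonicity formulas for capillary surfaces}, arXiv:2409.03314.

\bibitem{Zhu25}
J.~J. Zhu, \textit{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

\end{thebibliography}

\end{document}
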